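\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\goE{\mathfrak{E}}
\newcommand\FSA{\mathcal{A}}
\newcommand\ga\gamma
\newcommand\om\omega
\newcommand\td\tilde
\newcommand\iy\infty
\newcommand\half{\frac12}
\newcommand\Span{\operatorname{Span}}
\newcommand{\iup}{\mkern1mu\textup{i}\mkern1mu}
\newcommand{\qhyp}[5]{\,\mbox{}_{#1}\phi_{#2}\!\left(
  \genfrac{}{}{0pt}{}{#3}{#4};#5\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\begin{document}
\title{Splitting the non-symmetric Askey--Wilson function\\
by a change of orthogonal basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

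\begin{abstract}
Koornwinder and Mazzocco wrote the non-symmetric Askey--Wilson (AW) function as
a symmetric AW function plus an elementary multiple of another one with shifted
parameters. We prove their formula by writing the reproducing kernel of a
two-dimensional space in two orthogonal bases. No explicit expression for the
non-symmetric AW polynomials is assumed. The parameter symmetries of the
symmetric and non-symmetric AW functions follow by inspection.
\end{abstract}

\section{Introduction}
This paper gives a simpler proof of the decomposition theorem of
Koornwinder \& Mazzocco \cite[Theorem 7.4]{Koo-Ma}. That theorem concerns the
non-symmetric Askey--Wilson (AW) function $\goE$, which is Stokman's $BC_n$
analogue \cite[(6.6)]{St2003} of Cherednik's kernel \cite{Ch}, taken for $n=1$.
It expresses $\goE$ by means of the symmetric AW functions $\goE^+$ with
parameters $(a,b,c,d)$ and $(qa,qb,c,d)$.

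The proof in \cite{Koo-Ma} starts from explicit formulas for the non-symmetric
AW polynomials. These go back to \cite[\S4]{Koo2007}, where the eigenvalue
equation is verified with the aid of $q$-difference formulas. The explicit
formulas are inserted at four places in the series for $\goE$ and the products
are multiplied out. The mixed terms turn out to cancel. A further computation
shows that one of the two remaining series is the one for $\goE^+$ with shifted
parameters.

We also work one degree at a time, but we replace these steps by a single
observation. The operator $Y$ which defines the non-symmetric polynomials is
symmetric for a direct sum of two AW forms, the second one having shifted
parameters. Each term of the series for $\goE$ comes from the reproducing
kernel of a plane, and such a kernel may be written in any orthogonal basis.
In a basis adapted to the direct sum there are no mixed terms, and the
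coefficients are inverse AW norms, which is what the two series for $\goE^+$
require. About the non-symmetric polynomials we only use their definition.

The ingredients have a history. Our bilinear form and the quotient of norms
\eqref{rho} occur in Koornwinder \& Bouzeffour \cite[\S5]{Koo-B}, who obtain
the form from the explicit polynomials. We go in the opposite direction, by the
standard contour integral argument with the weight function used by
Noumi \& Stokman \cite{N-St}; see also Schl\"osser \cite{Sch} for the
diagonalization of this weight. Viewing such series as reproducing kernels,
formally independent of the basis, is Cherednik's idea, see \cite{Ch} and
\cite{Ch-O}. Our contribution is to show that this proves the decomposition.

In Section 2 we give the definitions. Section 3 contains the proof, and as a
corollary the symmetries \cite[Theorems 6.1 and 7.6]{Koo-Ma}.
In the theorem $\goE^+$ may be given either by a bilinear series or by an
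${}_8W_7$. That the two agree is Stokman's expansion formula
\cite[Theorem 4.2]{St2002}, which is quoted in \cite{Koo-Ma}. We prove it in
Appendix A from classical identities, so that neither version of the theorem
depends on earlier results about AW functions.

\paragraph{Conventions}
Let $0<q<1$ and $\CC^*:=\CC\backslash\{0\}$. Our $q$-notation is that of
\cite{Gas-R}, and an entry $xz^{\pm1}$ in a list stands for the two entries
$xz,xz^{-1}$. A function $f$ is \emph{symmetric} if $f(z)=f(z^{-1})$.

Let $a,b,c,d\in\CC^*$ and let $\td a$ be either square root of $q^{-1}abcd$.
The other \emph{dual parameters} are $\td b:=ab/\td a$, $\td c:=ac/\td a$,
$\td d:=ad/\td a$. Put
\[
e:=q/d,\qquad \td e:=q/\td d,\qquad s:=e\td a,\qquad A:=q^{-1}abce.
\]
Then
\begin{equation}\label{dual}
s^2=abce,\qquad (\td a,\td b,\td c,\td e)=(s/e,\,s/c,\,s/b,\,s/a).
\end{equation}
We regard $a,b,c,s$ as the independent parameters. They will be \emph{generic}:
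neither $A$ nor a product or quotient of two of $a,b,c,e$ lies in $q^\ZZ$.
The generic parameters form a connected open dense subset of $(\CC^*)^4$.

\section{Some special functions}
All polynomials below have parameters $(a,b,c,e)$. A tilde on an object means
that these are replaced by $(\td a,\td b,\td c,\td e)$. By \eqref{dual} this
fixes $ab,ac,be,ce,A$ and it exchanges $ae$ and $bc$. A prime means that
$(a,b,c,e;s)$ is replaced by $(qa,qb,c,e;qs)$. The dual parameters then become
$(q\td a,q\td b,\td c,\td e)$, so tilde and prime commute.

\subsection{Askey--Wilson polynomials}
We recall some classical facts, see \cite{A-W} and
\cite[\S\S6.1, 7.5]{Gas-R}. The monic \emph{AW polynomial}
\begin{equation}\label{P}
P_m(z):=\frac{(ab,ac,ae;q)_m}{a^m\,(q^mA;q)_m}
\qhyp43{q^{-m},q^mA,az^{\pm1}}{ab,ac,ae}{q,q}=z^m+\cdots+z^{-m}
\end{equation}
is invariant under permutations of $a,b,c,e$. The factor in front of the
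${}_4\phi_3$ equals $P_m(a^{\pm1})$. For $|a|,|b|,|c|,|e|<1$ put
\[
I(f):=\frac1{4\pi\iup}\oint_{|z|=1}f(z)\,w(z)\,\frac{dz}z\,,\qquad
w(z):=\frac{(z^2,z^{-2};q)_\iy}
{(az^{\pm1},bz^{\pm1},cz^{\pm1},ez^{\pm1};q)_\iy}\,.
\]
Then $I(P_mP_n)=h_m\delta_{m,n}$, where
\begin{equation}\label{h}
h_m:=\frac{(q^{2m}A,q^{2m+1}A;q)_\iy}
{(q^{m+1},q^mA,q^mab,q^mac,q^mae,q^mbc,q^mbe,q^mce;q)_\iy}\,.
\end{equation}
Clearly $\td h_m=h_m$. On passing from $h_m$ to $h'_{m-1}$ only four entries in
\eqref{h} change, whence
\begin{equation}\label{rho}
\rho_m:=\frac{h_m}{h'_{m-1}}=\frac{(1-q^m)(1-q^{m-1}ce)}{(1-q^mab)(1-q^mA)}
=\td\rho_m,\qquad m\ge1.
\end{equation}
The coefficients in the three-term recurrence relation for $P_m$
(see for instance \cite[(3.3)--(3.5)]{Koo-B}) are bounded in $m$, locally
uniformly in the generic parameters. So $|P_m(z)|\le C^m$, with $C$ locally
independent of $z\in\CC^*$ and of the parameters.

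\subsection{Non-symmetric Askey--Wilson polynomials}
Put $v(z):=z^{-1}(1-az)(1-bz)$. On Laurent polynomials consider the operators
\begin{align}
(T_1f)(z)&:=-ab\,f(z)+v(z)\,\frac{f(z)-f(z^{-1})}{z-z^{-1}}\,,\label{T1}\\
(T_0f)(z)&:=-q^{-1}ce\,f(z)+\frac{(1-cz^{-1})(1-ez^{-1})}{1-qz^{-2}}\,
\big(f(qz^{-1})-f(z)\big),\label{T0}
\end{align}
and $Y:=T_1T_0$. For the ordered basis $1,z^{-1},z,z^{-2},z^2,\ldots$ the
operator $Y$ is triangular, and its diagonal entries $q^n$ ($n<0$) and $q^nA$
($n\ge0$) are distinct, see \cite[\S3]{N-St}. The
\emph{non-symmetric AW polynomial} $E_n$ ($n\in\ZZ$) is the eigenfunction of
$Y$ with highest monomial $z^n$, normalized by $E_n(a^{-1})=1$. Its
coefficients are rational in the parameters.

\subsection{Askey--Wilson functions}
Put $G_x(z):=1/(xz^{\pm1};q)_\iy$ and
\begin{gather*}
K:=\frac{(ae,bc,be,ce,e/a;q)_\iy}{(qA;q)_\iy}\,G_e(z)\,G_{\td e}(\ga),\\
\mu_m:=\Big(\!-\frac ea\Big)^m q^{\half m(m-1)}\,
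\frac{1-q^{2m}A}{1-A}\,\frac{(ab,ac,A;q)_m}{(be,ce,q;q)_m}\,,
\end{gather*}
and for $m\ge1$ put
\begin{equation}\label{om}
\om_m:=\frac{(1-q^mab)(1-q^mA)}{(1-ab)(1-q^{2m}A)}\,,\qquad
\om_{-m}:=-\frac{ab(1-q^m)(1-q^{m-1}ce)}{(1-ab)(1-q^{2m}A)}=1-\om_m.
\end{equation}
In this notation the series in \cite[\S5.2 and Definition 7.1]{Koo-Ma} read as
follows.

\begin{df}
The \emph{symmetric} and the \emph{non-symmetric AW function} are
\begin{align}
\goE^+(\ga;z;a,b,c,d)&:=K\sum_{m=0}^\iy\mu_m\,
\frac{P_m(z)\,\td P_m(\ga)}{P_m(a)\,\td P_m(\td a)}\,,\label{Eplus}\\
\goE(\ga;z;a,b,c,d)&:=K\Big(1+\sum_{m=1}^\iy\mu_m
\sum_{n=\pm m}\om_n\,E_n(z)\,\td E_n(\ga)\Big).\label{E}
\end{align}
\end{df}

The other expression for $\goE^+$, which is the function of
Koelink \& Stokman \cite{Koe-St} up to a constant factor, is
\begin{equation}\label{W}
\goE^+=\frac{(s\ga z^{\pm1},ae,e/a;q)_\iy}{(as\ga,\td e\ga,ez^{\pm1};q)_\iy}\,
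{}_8W_7\big(q^{-1}as\ga;az^{\pm1},\td a\ga,\td b\ga,\td c\ga;q,\td e/\ga\big),
\qquad|\ga|>|\td e|.
\end{equation}
It is proved in Appendix A and will not be used before then.

By \eqref{P} and \eqref{h} the coefficients in \eqref{Eplus} are Gaussian
factors divided by norms:
\begin{equation}\label{mu}
\frac{\mu_m}{P_m(a)\,\td P_m(\td a)}
=\frac{g_m\,(A,qA;q)_{2m}}{(q,A,ab,ac,ae,bc,be,ce;q)_m}
=g_m\,\frac{h_0}{h_m}\,,\qquad g_m:=(-s)^mq^{\half m(m-1)}.
\end{equation}
Thus $\goE^+=NH$, where
\begin{equation}\label{NH}
N:=Kh_0=\frac{(e/a;q)_\iy}{(q,ab,ac;q)_\iy}\,G_e(z)\,G_{\td e}(\ga),\qquad
H:=\sum_{m=0}^\iy g_m\,\frac{P_m(z)\,\td P_m(\ga)}{h_m}\,.
\end{equation}
Since $h_m\to1$ and the polynomials grow at most exponentially in $m$, the
series $H$ converges absolutely and locally uniformly in $\ga,z\in\CC^*$ and
the generic parameters.

\section{The non-symmetric Askey--Wilson function and its symmetries}
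\subsection{A bilinear form}
Because
\begin{equation}\label{v}
v(z)-v(z^{-1})=(ab-1)(z-z^{-1}),
\end{equation}
each Laurent polynomial can be uniquely written as $f=f_++vf_-$ with symmetric
Laurent polynomials $f_\pm$. For $|a|,|b|,|c|,|e|<1$ define the symmetric
bilinear form
\[
[f,g]:=I(f_+g_+)-ab\,I'(f_-g_-).
\]

\begin{lm}\label{sym}
We have $[Yf,g]=[f,Yg]$. Hence the $E_n$ are mutually orthogonal.
\end{lm}
\begin{proof}
Put
\[
J(f):=\frac1{2\pi\iup}\oint_{|z|=1}f(z)\,\frac{v(z^{-1})\,w(z)}{z-z^{-1}}\,
\frac{dz}z\,.
\]
Let $u$ be symmetric. Average the integrand over $z$ and $z^{-1}$, and use
\eqref{v} and $v(z)v(z^{-1})w(z)=w'(z)$. This gives
\[
J(u)=(1-ab)\,I(u),\qquad J(vu)=0,\qquad J(v^2u)=-(1-ab)\,I'(u).
\]
By \eqref{T1} and \eqref{v} we have $T_1f=-abf_+-vf_-$. So
$J(g\,T_1^{-1}f)=(1-a^{-1}b^{-1})\,[f,g]$, and therefore
\[
(1-a^{-1}b^{-1})\,[Yf,g]=J(g\,T_0f).
\]
By \eqref{T0} the right-hand side is an integral which depends only on the
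product $fg$, plus
\[
\frac1{2\pi\iup}\oint_{|z|=1}g(z)\,f(qz^{-1})\,
\frac{(z^2,q^2z^{-2};q)_\iy}{\prod_{x=a,b,c,e}(xz,qxz^{-1};q)_\iy}\,\frac{dz}z\,.
\]
Here the weight is invariant under $z\mapsto qz^{-1}$ and has no poles for
$q\le|z|\le1$. So this integral is also symmetric in $f$ and $g$.
\end{proof}

\subsection{The decomposition}
\begin{theorem}\label{main}
\textup{(Koornwinder \& Mazzocco \cite[Theorem 7.4]{Koo-Ma})}
As meromorphic functions of $(\ga,z)\in\CC^*\times\CC^*$,
\begin{align}
&\goE(\ga;z;a,b,c,d)=\goE^+(\ga;z;a,b,c,d)
-\frac{q\td a\,b^{-1}}{(1-ab)(1-qab)(1-ac)(1-ad)}\nonumber\\
&\qquad\qquad\times\ga^{-1}(1-\td a\ga)(1-\td b\ga)\,z^{-1}(1-az)(1-bz)\,
\goE^+(\ga;z;qa,qb,c,d).\label{dec}
\end{align}
\end{theorem}

With the parameter constraints and the branch of the square root used in
\cite{Koo-Ma}, the constant $q\td a\,b^{-1}$ equals $\sqrt{qab^{-1}cd}$.

\begin{proof}
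First let $a,b,c,e,\td a,\td b,\td c,\td e$ all have modulus $<1$, as is the
case near $a=b=c=\frac12$, $s=\frac14$. Put
$\FSA_m:=\Span\{z^{-m},\ldots,z^m\}$ and, for $m\ge1$,
\[
Q_m:=v\,P'_{m-1}=ab\,z^m+\cdots+z^{-m}.
\]
By the definition of the form, $P_0,P_1,Q_1,\ldots,P_m,Q_m$ is an orthogonal
basis of $\FSA_m$, with nonzero norms $[P_k,P_k]=h_k$ and
$[Q_k,Q_k]=-ab\,h'_{k-1}$. So the orthogonal complement of $\FSA_{m-1}$ in
$\FSA_m$ is a nondegenerate plane with orthogonal basis $P_m,Q_m$.
By Lemma \ref{sym} a second orthogonal basis of this plane is $E_{-m},E_m$.
Now $E_{-m}$ has no term $z^m$, $E_m$ is orthogonal to it, and $Q_m(a^{-1})=0$.
This forces
\begin{equation}\label{basis}
P_m(a)\,E_{-m}=P_m-(ab)^{-1}Q_m,\qquad P_m(a)\,E_m=P_m-\rho_mQ_m.
\end{equation}
These two vectors have norms $h_m\big(1-(ab\rho_m)^{-1}\big)=h_m/\om_{-m}$ and
$h_m(1-ab\rho_m)=h_m/\om_m$, because $\om_m+\om_{-m}=1$ and
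$\om_{-m}/\om_m=-ab\rho_m$ by \eqref{rho} and \eqref{om}.

The tensor $\sum_u u\otimes u/[u,u]$ is the same for all orthogonal bases
$\{u\}$ of the plane, since it represents the identity map. Apply to its second
factor the linear map $P_m\mapsto\td P_m$, $Q_m\mapsto\td Q_m$. As the tilde
fixes $ab$ and $\rho_m$, this map sends the vectors \eqref{basis} to
$\td P_m(\td a)\,\td E_{\mp m}$. We obtain
\begin{equation}\label{key}
\frac{P_m(a)\,\td P_m(\td a)}{h_m}\sum_{n=\pm m}\om_n\,E_n(z)\,\td E_n(\ga)
=\frac{P_m(z)\,\td P_m(\ga)}{h_m}-\frac{Q_m(z)\,\td Q_m(\ga)}{ab\,h'_{m-1}}\,.
\end{equation}
After multiplication by $h_m$ this identity is rational in $a,b,c,s$, so it
holds for all generic parameters.

Multiply \eqref{key} by $Ng_m$, sum over $m\ge1$ and add $K=N/h_0$.
By \eqref{mu} the left-hand side becomes $\goE$. Since $g_m=-s\,g'_{m-1}$, the
result is
\begin{equation}\label{short}
\goE=N\Big(H+\frac s{ab}\,v(z)\,\td v(\ga)\,H'\Big).
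\end{equation}
In particular, the series \eqref{E} converges. Formula \eqref{short} is
\eqref{dec}, because $NH$ and $N'H'$ are the two functions $\goE^+$ occurring
there, while by \eqref{NH}
\[
\frac s{ab}\,\frac N{N'}
=\frac{q\td a}{abd}\,\frac1{(1-a^{-1}d^{-1})(1-ab)(1-qab)(1-ac)}
=\frac{-q\td a\,b^{-1}}{(1-ab)(1-qab)(1-ac)(1-ad)}\,.\qedhere
\]
\end{proof}

\subsection{The symmetries}
In the next result $s$ is kept fixed when the parameters are changed. This
agrees with the choice of square roots in \cite{Koo-Ma}.

\begin{cor}
\textup{(\cite[Theorems 6.1 and 7.6]{Koo-Ma})}
For $F=\goE^+$ and for $F=\goE$,
\begin{align*}
F(\ga;z;a,b,c,d)&=\frac{(qad^{-1},qa^{-1}d^{-1};q)_\iy}{(ac,a^{-1}c;q)_\iy}\,
\frac{G_{qd^{-1}}(z)}{G_c(z)}\,F(\ga;z;a,b,qd^{-1},qc^{-1})\\
&=\frac{(bc,qa^{-1}d^{-1};q)_\iy}{(ac,qb^{-1}d^{-1};q)_\iy}\,
\frac{G_{q\td d^{-1}}(\ga)}{G_{\td c}(\ga)}\,F(\ga;z;b,a,c,d).
\end{align*}
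\end{cor}
\begin{proof}
The two substitutions are $c\leftrightarrow e$ and $a\leftrightarrow b$.
By \eqref{dual} they induce $\td a\leftrightarrow\td b$ and
$\td c\leftrightarrow\td e$, respectively. So they fix $H$, $H'$, $v$, $\td v$
and $s/(ab)$, and hence $F/N$. The stated factors are the quotients of the
corresponding values of $N$.
\end{proof}

\appendix
\section{A proof of Stokman's expansion formula}
Here we prove \eqref{W}. The result, and the plan of computing the
coefficients with respect to the $P_m$, are Stokman's
\cite[Proposition 4.1, Theorem 4.2]{St2002}. We will obtain the coefficients
from moments of a $q$-integral, in the spirit of Ismail \& Stanton
\cite{Is-St}.

Write $\int_e^af(t)\,d_qt:=(1-q)\sum_{k\ge0}q^k\big(af(aq^k)-ef(eq^k)\big)$.
We need three classical formulas. The first two are the Andrews--Askey integral
\cite{An-As}, \cite[(2.10.20)]{Gas-R},
\begin{equation}\label{AA}
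\int_e^a\frac{(qt/a,qt/e;q)_\iy}{(xt,yt;q)_\iy}\,d_qt
=a(1-q)\,\frac{(q,qa/e,e/a,aexy;q)_\iy}{(ax,ay,ex,ey;q)_\iy}\,,
\end{equation}
and the transformation \cite[(III.12)]{Gas-R}, in which
$\delta:=q^{1-m}y/\beta$,
\begin{equation}\label{32}
\qhyp32{q^{-m},y,x}{\alpha,\beta}{q,q}
=(-\beta)^mq^{\half m(m-1)}\,\frac{(\delta;q)_m}{(\beta;q)_m}
\qhyp32{q^{-m},y,\alpha/x}{\alpha,\delta}{q,\frac{qx}\beta}.
\end{equation}
The third is Bailey's $q$-integral for an ${}_8W_7$ \cite[(2.10.19)]{Gas-R},
equivalently \cite[(III.36)]{Gas-R}. With $W$ the right-hand side of \eqref{W}
and $\kappa:=s/(ae)$, it reads
\begin{equation}\label{Bailey}
\int_e^a\frac{(qt/a,qt/e,bt,ct;q)_\iy}{(tz^{\pm1},\kappa t\ga^{\pm1};q)_\iy}\,d_qt
=a(1-q)\,\frac{(q,qa/e,ab,ac;q)_\iy}{(az^{\pm1},\td a\ga^{\pm1};q)_\iy}\,W.
\end{equation}

\begin{proof}[Proof of \eqref{W}]
Take $x=\kappa\ga$, $y=\kappa\ga^{-1}$ in \eqref{AA}, and note that
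$a\kappa=\td a$, $e\kappa=\td e$, $ae\kappa^2=bc$. Let $M$ denote
$q$-integration in $t$ against the integrand of \eqref{AA}, normalized by
$M(1)=1$. Then \eqref{Bailey} says that $W=N\Phi$, where
\[
\Phi(z):=(q,bc,az^{\pm1},ez^{\pm1};q)_\iy\,
M\left(\frac{(bt,ct;q)_\iy}{(tz^{\pm1};q)_\iy}\right).
\]
We have to show that $\Phi=H$. By analytic continuation we may assume that
$|z|=1$, that $|a|,|b|,|c|,|e|<1$, and that
$(\td a\ga^{\pm1},\td e\ga^{\pm1};q)_\iy\ne0$. Then $I$ and $M$ can be
interchanged by absolute convergence. For $j\in\ZZ_{\ge0}$ we have
\begin{equation}\label{mom}
I\big((bz^{\pm1};q)_j\,\Phi\big)=M\big((bc,bt;q)_j\big),\qquad
M\big((t/e)^j(a/t;q)_j\big)=\frac{(\td a\ga^{\pm1};q)_j}{(bc;q)_j}\,.
\end{equation}
The first formula holds because the AW integral $h_0$ with parameters
$(q^jb,c,t,0)$ equals $1/(q,q^jbc,q^jbt,ct;q)_\iy$. The second one is
\eqref{AA} with $a$ replaced by $q^ja$ and with $x,y$ unchanged, since
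\[
(t/e)^j(a/t;q)_j\,(qt/a;q)_\iy=(-a/e)^jq^{\half j(j-1)}\,(q^{1-j}t/a;q)_\iy,
\]
which vanishes for $t=a,qa,\ldots,q^{j-1}a$.

Now use \eqref{P} with $a$ and $b$ exchanged, and then successively the first
formula in \eqref{mom}, formula \eqref{32}, and the second formula in
\eqref{mom}:
\begin{align*}
I(P_m\Phi)&=\frac{(ab,bc,be;q)_m}{b^m\,(q^mA;q)_m}\,
M\left(\qhyp32{q^{-m},q^mA,bt}{ab,be}{q,q}\right)\\
&=(-e)^mq^{\half m(m-1)}\,\frac{(ab,ac,bc;q)_m}{(q^mA;q)_m}\,
M\left(\qhyp32{q^{-m},q^mA,a/t}{ab,ac}{q,\frac{qt}e}\right)\\
&=(-e\td a)^mq^{\half m(m-1)}\,\td P_m(\ga)=g_m\td P_m(\ga)=I(P_mH).
\end{align*}
The $P_m$ span the symmetric Laurent polynomials. So all Fourier coefficients
of the continuous symmetric function $(\Phi-H)w$ on the unit circle vanish, and
$\Phi=H$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An-As}
G.~E. Andrews and R. Askey,
\emph{Another $q$-extension of the beta function},
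Proc. Amer. Math. Soc. 81 (1981), 97--100.

\bibitem{A-W}
R. Askey and J. Wilson,
\emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi
polynomials}, Mem. Amer. Math. Soc. 54 (1985), no.~319.

\bibitem{Ch}
I. Cherednik, \emph{Difference Macdonald--Mehta conjecture},
Internat. Math. Res. Notices (1997), no.~10, 449--467.

\bibitem{Ch-O}
I. Cherednik and D. Orr,
\emph{One-dimensional nil-DAHA and Whittaker functions}, arXiv:1104.3918.

\bibitem{Gas-R}
G. Gasper and M. Rahman, \emph{Basic hypergeometric series}, second edition,
Cambridge University Press, 2004.

\bibitem{Is-St}
M.~E.~H. Ismail and D. Stanton,
\emph{Classical orthogonal polynomials as moments},
Canad. J. Math. 49 (1997), 520--542.

\bibitem{Koe-St}
E. Koelink and J.~V. Stokman, \emph{The Askey--Wilson function transform},
Internat. Math. Res. Notices (2001), no.~22, 1203--1227; arXiv:math/0004053.

\bibitem{Koo2007}
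T.~H. Koornwinder,
\emph{The relationship between Zhedanov's algebra $AW(3)$ and the double affine
Hecke algebra in the rank one case}, SIGMA 3 (2007), 063; arXiv:math/0612730.

\bibitem{Koo-B}
T.~H. Koornwinder and F. Bouzeffour,
\emph{Nonsymmetric Askey--Wilson polynomials as vector-valued polynomials},
Appl. Anal. 90 (2011), 731--746; arXiv:1006.1140.

\bibitem{Koo-Ma}
T.~H. Koornwinder and M. Mazzocco,
\emph{Automorphisms of the DAHA of type $\check{C_1}C_1$ and non-symmetric
Askey--Wilson functions}, arXiv:2407.17366 (revised version).

\bibitem{N-St}
M. Noumi and J.~V. Stokman,
\emph{Askey--Wilson polynomials: an affine Hecke algebraic approach},
arXiv:math/0001033.

\bibitem{Sch}
P. Schl\"osser,
\emph{Intermediate Macdonald polynomials and their vector versions},
arXiv:2310.17362.

\bibitem{St2002}
J.~V. Stokman, \emph{An expansion formula for the Askey--Wilson function},
J. Approx. Theory 114 (2002), 308--342; arXiv:math/0105093.

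\bibitem{St2003}
J.~V. Stokman,
\emph{Difference Fourier transforms for nonreduced root systems},
Selecta Math. (N.S.) 9 (2003), 409--494; arXiv:math/0111221.
\end{thebibliography}
\end{document}
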